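\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\RX}{(\mathrm R)_X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
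\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Rigidity and Universality of Properly Discontinuous Actions
on Nilpotent Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textit{Mathematics Subject Classifications} (2020):
Primary 57S30; Secondary 22E25, 22E40, 17B30, 14P10.

\medskip\noindent
\textit{Key words}: discontinuous group, deformation space, local rigidity,
characteristically nilpotent Lie algebra, semialgebraic set.

\begin{abstract}
Kobayashi and Nasrin computed the deformation space of $\Z^k$ acting on
$\R^{k+1}$ through a two-step nilpotent group, and found that local rigidity
always fails. Baklouti conjectured that it fails on every homogeneous space
of a simply connected nilpotent Lie group. We disprove this conjecture and
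determine all the groups for which it is false: a non-trivial finitely
generated torsion-free nilpotent group has a locally rigid properly
discontinuous action on such a space if and only if its Lie algebra is
characteristically nilpotent. For each of these groups, every semialgebraic
set occurs as an open and closed subset of a deformation space. Both results
come from an explicit construction which applies to any nilpotent group of
rank at least two.
\end{abstract}

\section{Local rigidity on nilpotent homogeneous spaces}

This article asks how rigid, and how irregular, the deformations of a
discontinuous group can be when the transformation group is nilpotent.

\subsection{Deformation of discontinuous groups \\ --- the nilpotent case}

Let $G$ be a Lie group, $X=G/H$ a homogeneous space, and $\Gamma$ a finitely
generated group. We give $\Hom(\Gamma,G)$ the topology of pointwise
convergence. Kobayashi's \emph{parameter space} $R(\Gamma,G;X)$ consists of
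the injective $\varphi\in\Hom(\Gamma,G)$ for which $\varphi(\Gamma)$ acts
properly discontinuously and freely on $X$. Its quotient by conjugation,
\[
\cT(\Gamma,G;X):=R(\Gamma,G;X)/G,
\]
is the \emph{deformation space} (see \cite{K93,KN}). There are three natural
conditions on a point $\varphi\in R(\Gamma,G;X)$:
\begin{itemize}
\item[$\RX$:] (\emph{Local rigidity}) $G\cdot\varphi$ is open in
$R(\Gamma,G;X)$, that is, $[\varphi]$ is an isolated point of
$\cT(\Gamma,G;X)$.
\item[(S):] (\emph{Stability}) $R(\Gamma,G;X)$ is a neighbourhood of
$\varphi$ in $\Hom(\Gamma,G)$.
\item[(R):] $G\cdot\varphi$ is open in $\Hom(\Gamma,G)$.
\end{itemize}
Condition (R) holds if and only if both $\RX$ and (S) hold. In \cite{KN} the
name `local rigidity' is given to (R). We reserve it for $\RX$, as in
\cite{K93,B11,Ta}.

Kobayashi and Nasrin \cite{KN} determined the parameter space and the
deformation space for $\Gamma=\Z^k$, $X=\R^{k+1}$ and a particular two-step
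nilpotent group $G$. In their example stability depends on $\varphi$, whereas
(R) and $\RX$ never hold. Their method was extended to general nilpotent and
completely solvable groups by Baklouti and K\'edim \cite{BK09,BK10}, and the
two-step case was analysed in \cite{BEK}. The absence of rigid examples led
to the following conjecture.

\begin{conj}[{Baklouti \cite[Conjecture 3.1]{B11}}]
If $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is
non-trivial, then no point of $R(\Gamma,G;G/H)$ is locally rigid.
\end{conj}

A discrete subgroup $\Gamma$ of such a group is a cocompact lattice in a
connected subgroup $L$, whose Lie algebra $\fl$ depends only on $\Gamma$. One
calls $\fl$ \emph{characteristically nilpotent} if all its derivations are
nilpotent. Baklouti and K\'edim \cite[Theorem 3.5]{BK13} proved the
conjecture whenever $\fl$ is not characteristically nilpotent. Tanimura
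\cite{Ta} split local rigidity into a `vertical' part, concerning
automorphisms of $L$, and a `horizontal' part, concerning the position of $L$
in $G$. He showed that each part can hold separately, using
$\fl\rtimes\Der(\fl)$ for the first. To our knowledge the characteristically
nilpotent case has remained open.

\subsection{Summary of the results}

From now on, $\Gamma$ is a non-trivial finitely generated torsion-free
nilpotent group. A \emph{nilpotent homogeneous space} is a quotient $X=G/H$
of a connected, simply connected nilpotent Lie group by a connected closed
subgroup.

Our main results are Theorems \ref{T:para}, \ref{T:space} and \ref{T:rigid}.
Suppose that $\Gamma$ is not cyclic. Let $\Sigma$ be any semialgebraic set,
and $D$ any connected unipotent subgroup of $\Aut(\fl)$ containing the inner
automorphisms. We construct a nilpotent homogeneous space $X=G/H$, on which
$G$ acts effectively, such that
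\[
\Sigma\times\bigl(D\backslash\Aut(\fl)\bigr)
\quad\text{is homeomorphic to an open subset of}\quad \cT(\Gamma,G;X).
\]
For $\Gamma=\Z^k$ with $k\ge2$ we obtain $\Sigma\times GL(k,\R)$. So the
deformation spaces of the groups studied in \cite{KN} become arbitrarily
singular once $G$ is allowed to vary. If $\fl$ is characteristically
nilpotent, the second factor can be made finite, and taking $\Sigma$ to be a
point disproves the conjecture. In fact,
\[
\RX\text{ holds for some }(G,X,\varphi)
\iff \fl\text{ is characteristically nilpotent}.
\]

Two elementary results show which conclusions of \cite{KN} do extend to all
nilpotent $G$. Theorem~\ref{T:codim} describes the whole parameter space for
any $\Gamma$ of rank $k$ and any $X$ of dimension $k+1$.
Proposition~\ref{P:R} shows that (R) always fails, so that the conjecture is
true at every stable point.

As in \cite{KN}, we begin by replacing $\Gamma$ with $L$. Since (R) fails,
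non-trivial deformations always exist, and we must arrange that the unwanted
ones acquire fixed points. We let $L$ translate a vector space $F$ by
multiples of $a(s)-u$, where $s$ is an $L$-invariant coordinate on $X$ and
$a$ is a quadratic map whose image is exactly $F\setminus\Sigma$. We then
enlarge $G$ so that every unwanted deformation replaces the constant $u$ by a
non-constant polynomial. When $\Sigma$ is bounded, this polynomial meets the
image of $a$, and a fixed point appears. The difficulty is that enlarging $G$
creates new deformations. Proposition~\ref{P:module} provides an enlargement
for which all of them are under control.

\section{Description of parameter spaces}

This section treats the case of codimension one, and then states the first of
the main results.

\subsection{The continuous analogue}

By Malcev's theory \cite[Chapter II]{Rag}, $\Gamma$ is a cocompact lattice in
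a simply connected nilpotent Lie group $L$ with $\dim L=\rank\Gamma$, and we
have homeomorphisms
\[
\Hom(\Gamma,G)\simeq\Hom(L,G)\simeq\Hom(\fl,\fg).
\]
We use one letter for corresponding elements of these spaces. An action of
$L$ is proper if and only if its restriction to $\Gamma$ is properly
discontinuous \cite[Lemma 2.3]{K89}. A proper action of $L$ is free, because
$L$ has no non-trivial compact subgroup. Hence
\begin{equation}\label{E:R}
R(\Gamma,G;X)=\{\varphi\in\Hom(\fl,\fg):
L\text{ acts properly on $X$ via }\varphi\}.
\end{equation}
In particular, $\Aut(\fl)$ acts on $R(\Gamma,G;X)$ by composition on the
right.

\subsection{Groups of rank $k$ acting on $\R^{k+1}$}

Suppose $\rank\Gamma=k$ and $\dim X=k+1$. Choose subalgebras
$\fg=\fg_0\supset\dots\supset\fg_{k+1}=\fh$, each an ideal of codimension one
in the preceding one, and elements $T_j\in\fg_j\setminus\fg_{j+1}$. For
$\varphi\in\Hom(\fl,\fg)$, let $j\le k$ be the largest index with
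$\varphi(\fl)+\fg_j=\fg$. Then $\fl_j:=\varphi^{-1}(\fg_j)$ has dimension
$k-j$ and is mapped into $\fg_{j+1}$. We can therefore define, up to a
non-zero factor, the polynomial
\[
f_\varphi(t):=\det\bigl(\Ad(\exp(-tT_j))\circ\varphi:
\fl_j\to\fg_{j+1}/\fh\bigr).
\]
(It is $1$ if $j=k$.)

\begin{thm}\label{T:codim}
For any $\Gamma$ of rank $k$ and any nilpotent homogeneous space $X$ of
dimension $k+1$,
\[
R(\Gamma,G;X)=\{\varphi\in\Hom(\fl,\fg): f_\varphi\text{ has no real zero}\}.
\]
\end{thm}

\begin{proof}
A connected subgroup with an open orbit on a nilpotent homogeneous space is
transitive. Indeed, by induction it is transitive modulo the centre. All its
orbits are then central translates of the open one, so they are all open.

Thus $L$ is transitive on $G/G_j$, and $X\simeq L\times_{L_j}(G_j/H)$. So $L$
acts properly on $X$ if and only if $L_j$ acts properly on $G_j/H$. The group
$L_j$ preserves each leaf $\exp(tT_j)G_{j+1}/H$. If $f_\varphi(t)=0$, it has
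a non-trivial stabilizer at $\exp(tT_j)H$. If $f_\varphi$ has no real zero,
it is simply transitive on each leaf, and
$(l,t)\mapsto\varphi(l)\exp(tT_j)H$ is a bijective local diffeomorphism
$L_j\times\R\to G_j/H$. The action is then proper.
\end{proof}

\begin{exa}
For the group $G$ of \cite{KN}, and in the notation used there, take
$\fg_1=\{z=0\}$. The homomorphism $\Psi_2(X,Y)$ has $j=0$ and
$f_\varphi(t)=\det(Y-tX)$ for a suitable $T_0$. The homomorphism
$\Psi_1(\vec x,Y,\vec z)$ has $j\ge1$. As $\fg_1$ is abelian, its polynomial
is a constant, which is non-zero exactly when $\rank({}^tY,\vec z)=k$. This
recovers \cite[Theorem 2.1]{KN}.
\end{exa}

\subsection{Parameter spaces with a prescribed open part}\label{SS:setting}

Our setting in arbitrary codimension is as follows:
\begin{align*}
\Gamma&:\ \text{of rank at least two},\\
\fd&:\ \text{a Lie algebra of nilpotent derivations of $\fl$, containing }\ad\fl,\\
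\Sigma&:\ \text{a non-empty semialgebraic subset of a Euclidean space}.
\end{align*}
We put $D:=\exp\fd\subset\Aut(\fl)$, $\fn:=\fl\rtimes\fd$ and
$N:=L\rtimes D$. By Engel's theorem, $N$ is a simply connected nilpotent Lie
group.

\begin{thm}[Description of the parameter space]\label{T:para}
There exist a nilpotent homogeneous space $X=G/H$ on which $G$ acts
effectively, a homomorphism $\pr:\fg\to\fn$, and a continuous family
$\varphi_u\in R(\Gamma,G;X)$ $(u\in\Sigma)$ with
$\pr\circ\varphi_u=\id_\fl$, having the following properties.

\noindent{\upshape1)}\enspace
The set $R':=\{\varphi\in R(\Gamma,G;X):\pr\circ\varphi\in\Aut(\fl)\}$ is
open in $R(\Gamma,G;X)$, and
\[
R'=\{\Ad(g)\circ\varphi_u\circ\alpha:\ g\in G,\ u\in\Sigma,\
\alpha\in\Aut(\fl)\}.
\]
{\upshape2)}\enspace
$\varphi_u\circ\alpha$ and $\varphi_{u'}\circ\alpha'$ are conjugate under $G$
if and only if $u=u'$ and $D\alpha=D\alpha'$.

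\noindent{\upshape3)}\enspace
The parameter $u$ is a continuous function on $R'$.
\end{thm}

The space $X$ is constructed in Section~\ref{S:constr}, and the theorem is
proved in Section~\ref{S:proof}. We make two preparations. Applying the
semialgebraic homeomorphism $t\mapsto t/\sqrt{1+|t|^2}$, we assume that
$\Sigma$ is \emph{bounded}. Since $[\fn,\fl]\ne\fl$, we can also fix a Lie
algebra homomorphism
\[
\lambda:\fn\to\R\quad\text{with}\quad\lambda(\fd)=0,\quad\lambda(\fl)=\R.
\]
The corresponding homomorphism $N\to\R$ is again denoted by $\lambda$.

\section{Quadratic maps and nilpotent modules}

This section provides the two algebraic ingredients of the construction.

\subsection{Quadratic maps with a prescribed image}

Fernando and Ueno \cite[Theorem 2.1]{FU} showed that the complement of
$\Sigma\times\{0\}$ is a polynomial image of a Euclidean space when $\Sigma$
is a proper basic semialgebraic set. We need a map of degree two.

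\begin{prop}\label{P:quad}
For any semialgebraic set $\Sigma\subset\R^d$ there are finite dimensional
real vector spaces $S$ and $F\supset\R^d$, and a polynomial map $a:S\to F$ of
degree at most two, such that $a(S)=F\setminus\Sigma$.
\end{prop}

\begin{lem}\label{L:core}
Let $m\ge2$ and $b\in\R^m$. For $M\in M(m,\R)$, $s\in\R$ and
$x_1,x_2\in\R^m$, put
\[
h(M,s,x_1,x_2;b):=(Mx_1+x_2-sb,\ b-Mx_2,\ sx_2-x_1)\in\R^{3m}.
\]
The image of $h(\,\cdot\,;b)$ is $\R^{3m}$ if $b=0$, and is
$\R^{3m}\setminus\{0\}$ if $b\ne0$.
\end{lem}

\begin{proof}
In the equation $h=(e_1,e_2,e_3)$, the third component gives $x_1=sx_2-e_3$.
The other two are then equivalent to $x_2=e_1+se_2+Me_3$ and $Mx_2=b-e_2$.
So $e=(e_1,e_2,e_3)$ is attained if and only if
\[
M(e_1+se_2+Me_3)=b-e_2
\]
for some $M$ and $s$. For $e=0$ this says $b=0$. If $e\neq0$ and $e_3=0$,
choose $s$ with $e_1+se_2\ne0$ and solve for $M$. If $e_3\ne0$, take $s=0$
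and a vector $v\notin\R e_3$, and choose $M$ with $Me_3=v-e_1$ and
$Mv=b-e_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:quad}]
We may assume $d\ge1$. The semialgebraic set $\R^d\setminus\Sigma$ is the
projection of the zero set of one polynomial $Q(t,t')$. (Replace an
inequality $g>0$ by $gx^2=1$ with a new variable $x$, and use sums of squares
for intersections and products for unions.) Put $m=d+1$ and define
$\Phi:\R^q\to\R^m$ by $\Phi(t,t')=(t,Q(t,t'))$. Then $t\notin\Sigma$ if and
only if $(t,0)\in\Phi(\R^q)$.

Let $\delta=\deg\Phi$, and let $\mathcal P_j$ be the space of
$\R^{3m}$-valued polynomials of degree $\le j$ in indeterminates
$T=(T_1,\dots,T_q)$. Set $F=\R^d\oplus\mathcal P_\delta$. The coordinates of
$S$ are $t\in\R^d$, $r\in\R^q$, $g_1,\dots,g_q\in\mathcal P_{\delta-1}$, and
$M,s,x_1,x_2$ as in the lemma. Define
\[
a:=\Bigl(t,\ h\bigl(M,s,x_1,x_2;\Phi(T)-(t,0)\bigr)
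+\sum_{i=1}^q(T_i-r_i)\,g_i(T)\Bigr).
\]
This has degree at most two in the coordinates of $S$. For fixed $r$, the
last sum runs over all elements of $\mathcal P_\delta$ which vanish at $r$.
Hence $(t,e)\in a(S)$ if and only if, for some $r$, the value $e(r)$ lies in
the image of $h(\,\cdot\,;\Phi(r)-(t,0))$. By Lemma~\ref{L:core}, this is
always so if $e\ne0$. For $e=0$ it means $(t,0)\in\Phi(\R^q)$, that is,
$t\notin\Sigma$.
\end{proof}

\subsection{Absorbing maps of modules}

By a \emph{module} we mean a finite dimensional real $\fn$-module on which
$\fn$ acts by nilpotent operators. It is also an $N$-module. A linear map
$c:\fl\to C$ into a module is a \emph{cocycle} if
$c([y,y'])=yc(y')-y'c(y)$, and a \emph{coboundary} if $c(y)=yx$ for some
$x\in C$.

\begin{defn}
A pair $(\xi,\zeta)$ in $\fn$ is \emph{admissible} if
\[
[\xi,\zeta]=0,\qquad\lambda(\xi)=1,\qquad\lambda(\zeta)=0,\qquad\zeta\ne0.
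\]
A module map $p:C\to A$ is \emph{absorbing} if, for every admissible pair and
all $x,x'\in C$, the equation $\zeta x=\xi x'$ implies $p(x)\in\xi A$.
\end{defn}

The conclusion means that the affine vector field $v\mapsto\xi v+p(x)$ on $A$
has a zero. Direct sums of absorbing maps are absorbing, and so is the
composite of an absorbing map with any module map, in either order.

\begin{prop}\label{P:module}
For any module $A$ there are a module $C$, a faithful module $V$, and
absorbing maps $p:C\to A$ and $q_0,\dots,q_{J-1}:C\to V$ such that:

\noindent{\upshape1)}\enspace
$p$ is surjective, $q_0$ is injective, and $\sum_jq_j(C)=V$.

\noindent{\upshape2)}\enspace
Every cocycle $\fl\to C$ with values in $\fl C$ is a coboundary.
\end{prop}

Let $U$ be the enveloping algebra of $\fn$, let $I=\fn U$, and let $\kappa$
be the nilpotency class of $\fn$. For $x\ne0$ in $U$, let $\ord x$ be the
largest $j$ with $x\in I^j$, and $\bar x\in I^j/I^{j+1}$ the leading term.
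The Poincar\'e--Birkhoff--Witt theorem, applied to a basis adapted to the
lower central series, identifies $\bigoplus_jI^j/I^{j+1}$ with $U(\gr\fn)$.
This ring has no zero divisors, so
\begin{equation}\label{E:ord}
\ord(xx')=\ord x+\ord x'.
\end{equation}
A non-zero $\zeta\in\fn$ has $1\le\ord\zeta\le\kappa$ and
$\bar\zeta\in\gr\fn$. If $\lambda(\zeta)\ne0$, then $\ord\zeta=1$.

\begin{lem}\label{L:div}
The projection $U/I^{j+\kappa}\to U/I^j$ is absorbing for every $j$.
\end{lem}

\begin{proof}
Let $(\xi,\zeta)$ be admissible and $\zeta x-\xi x'\in I^{j+\kappa}$. Suppose
$\ord x<j$. Then $\ord(\zeta x)<j+\kappa$, and so
$\bar\zeta\bar x=\bar\xi\,\overline{x'}$. The elements $\bar\xi,\bar\zeta$ of
$\gr\fn$ commute. They are linearly independent, since either their degrees
differ or $\lambda$ separates them. Hence $U(\gr\fn)$ is a free left module
over the polynomial ring $\R[\bar\xi,\bar\zeta]$, and it follows that
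$\bar x=\bar\xi\bar z$ for some $z\in U$. Replacing $(x,x')$ by
$(x-\xi z,x'-\zeta z)$ raises the order of $x$ and leaves $\zeta x-\xi x'$
unchanged. Repeating this, we get $x\in\xi U+I^j$.
\end{proof}

Let $K_j:=(U/I^j)^*$, with the action $(\xi f)(z)=f(z\xi)$. Then
$K_1\subset K_2\subset\cdots$.

\begin{lem}\label{L:prim}
There is $\nu\ge\kappa$ such that every cocycle $\fl\to K_\kappa$ is the
coboundary of an element of $K_\nu$.
\end{lem}

\begin{proof}
The union $\bigcup_jK_j$ is the space of polynomial functions on $N$, with
$\fn$ acting by left-invariant vector fields. A cocycle is thus a closed
polynomial $1$-form along the cosets $gL$, depending polynomially on
$g\in D$. The Poincar\'e lemma gives it a polynomial primitive. As the
cocycles into $K_\kappa$ form a finite dimensional space, one $\nu$ serves
for all of them.
\end{proof}

\subsection{Proof of Proposition \ref{P:module}}

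Choose $\ell\ge1$ and $n\ge1$ such that $A$ is a quotient of
$(U/I^\ell)^n$. Set
\[
\mu:=\ell+\kappa+\nu,\qquad W:=U/I^\mu,\qquad
V_j:=\Hom_\R(U/I^j,W)=K_j\otimes W\quad(j\le\mu),
\]
where $\fn$ acts on $V_j$ through $K_j$ only. We regard the left module $W$
as a submodule of $V_\mu$ by identifying $x$ with the map $z\mapsto zx$. By
\eqref{E:ord},
\begin{equation}\label{E:WV}
W\cap V_j=I^{\mu-j}W.
\end{equation}
Define
\[
C_0:=W+\{f\in V_\nu:\ \fl f\subset\fl W\}\subset V_\mu .
\]
This is a submodule because $\fl$ is an ideal of $\fn$, and $\fl C_0=\fl W$.
We take $C:=C_0^n$ and $V:=V_\mu^n$. The module $V$ is faithful because
$\mu>\kappa$.

\smallskip\noindent
\textbf{The map $p$.} By \eqref{E:WV} we have
$C_0/(C_0\cap V_\nu)\simeq U/I^{\ell+\kappa}$. By Lemma~\ref{L:div}, the
resulting surjection $\varepsilon:C_0\to U/I^\ell$ is absorbing. Let $p$ be
the composite $C\to(U/I^\ell)^n\to A$.

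\smallskip\noindent
\textbf{The maps $q_j$.} We claim that the inclusion $C_0\to V_\mu$ is
absorbing. If $\zeta x=\xi x'$ in $C_0$ for an admissible pair, then
$\varepsilon(x)\in I/I^\ell$. Hence $x\in IW+V_\nu\subset V_{\mu-1}$. Right
multiplication by $\xi$ is an injection $U/I^{\mu-1}\to U/I^\mu$, so
$V_{\mu-1}=\xi V_\mu$ by duality. This proves the claim.

For $\beta\in\End_\R(W)$, the map $f\mapsto\beta\circ f$ is a module
endomorphism of $V_\mu=\End_\R(W)$, and it sends the element $1\in W$ to
$\beta$. Take a basis $\beta_0=\id,\beta_1,\dots,\beta_{J-1}$ of
$\End_\R(W)$, and let $q_j$ be $f\mapsto\beta_j\circ f$ on each copy of
$C_0$. These maps are absorbing, and 1) holds.

\smallskip\noindent
\textbf{Proof of 2).} It suffices to treat a cocycle $c:\fl\to\fl W$. Since
$\dim\fl\ge2$, the ideal $\fl\cap\Ker\lambda$ is non-zero, so it contains a
non-zero element $\zeta$ of the centre of $\fl$. Then
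\[
\zeta c(y)=y\,c(\zeta)\qquad(y\in\fl).
\]
Take $\xi\in\fl$ with $\lambda(\xi)=1$. Lemma~\ref{L:div} gives
$c(\xi)\in\xi W+I^{\mu-\kappa}W$. After subtracting the coboundary of an
element of $W$, which also has values in $\fl W$, we may assume
$c(\xi)\in I^{\mu-\kappa}W$. Put $i=\ord\zeta\le\kappa$. Using \eqref{E:ord}
twice, first with $y=\xi$ and then with arbitrary $y$, we obtain
\[
c(\zeta)\in I^{\mu-\kappa+i-1}W,\qquad
c(y)\in I^{\mu-\kappa}W\subset V_\kappa .
\]
By Lemma~\ref{L:prim}, $c$ is the coboundary of some $f\in V_\nu$. As
$\fl f=c(\fl)\subset\fl W$, we have $f\in C_0$. \qed

\section{Construction of $G$ and $X$}\label{S:constr}

We keep the setting of Section~\ref{SS:setting}. We fix a map $a:S\to F$ as
in Proposition~\ref{P:quad}, and a non-zero vector $e\in F$.

\subsection{Three auxiliary spaces}\label{SS:aux}

The first space will make the action of $L\cap\Ker\lambda$ proper. Realize
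$N$ as a closed group of upper unitriangular matrices. Let $B$ be the affine
space of upper unitriangular matrices $\sigma(t)$ whose $(i,j)$ entry is a
real polynomial in $t$ of degree $\le j-i$. The group $N$ acts affinely on
$B$ by
\begin{equation}\label{E:B}
(g\cdot\sigma)(t):=g\,\sigma(t+\lambda(g)).
\end{equation}
The vector space $A_0$ of translations of $B$ is a module. We note:
\begin{equation}\label{E:fix}
\text{if $\xi\in\fn$ and $\lambda(\xi)=1$, then $\exp\R\xi$ fixes the point
$\exp(-t\xi)$ of $B$.}
\end{equation}

The second space will detect the $\fd$-component of a deformation.

\begin{lem}\label{L:tau}
There are a module $A_1$ with $\fl A_1=0$ and a linear map
$\tau:\fn\to A_1^*$ with $\tau(\fl)=0$, such that
$\tau([\xi,\xi'])=\xi\tau(\xi')-\xi'\tau(\xi)$, and such that $\tau(\xi)$ is
non-zero on $\Ker(\xi|_{A_1})$ whenever $\xi\notin\fl$.
\end{lem}

\begin{proof}
Let $\fn$ act on polynomial functions on $D$ through $\fd=\fn/\fl$, by
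left-invariant vector fields. Let $\widetilde A_1$ be the module generated by
$1$ and the functions $\omega\circ\log$ $(\omega\in\fd^*)$. Put
$A_1=\widetilde A_1/\R1$, and let $\tau(\xi)(f)$ be the value of $\xi f$ at
the identity. The formula for $\tau([\xi,\xi'])$ is immediate.

Suppose the image $v\in\fd$ of $\xi$ is non-zero. Let $\fd^j$ be the last
term of the lower central series containing $v$, and choose $\omega$ with
$\omega(v)=1$ and $\omega(\fd^{j+1})=0$. By the Campbell--Hausdorff formula,
$f=\omega\circ\log$ satisfies $\xi f=1$. The class of $f$ therefore lies in
$\Ker(\xi|_{A_1})$, and $\tau(\xi)(f)=1$.
\end{proof}

The third space is $A_2:=\End(\fl)\oplus\R^2$. Here $L$ acts trivially, and
$D$ acts by left multiplication on $\End(\fl)$ and trivially on $\R^2$.
Polynomials on this one space can record modules of any size:

\begin{lem}\label{L:poly}
For any module $Q$ with $\fl Q=0$, there are an integer $m\ge1$, a module $P$
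consisting of homogeneous polynomials of degree $m$ on $A_2$, and a
surjective module map $\pi:P\to Q$.
\end{lem}

\begin{proof}
Let $n=\dim Q$. Sending $x\in Q$ to the map $g\mapsto g^{-1}x$ embeds $Q$
equivariantly in $\R[D]^n$. The restriction $\R[\End(\fl)]\to\R[D]$ is
equivariant and surjective. So, for some $d\ge1$, $Q$ is a quotient of a
module of $n$-tuples $(f_1,\dots,f_n)$ of polynomials of degree $\le d$ on
$\End(\fl)$. Let $f_{ij}$ be the homogeneous part of $f_i$ of degree $j$, let
$t_1,t_2$ be the coordinates of $\R^2$, and put $m=d+n$. The map
$(f_i)\mapsto\sum_{i,j}f_{ij}\,t_1^it_2^{m-i-j}$ is injective and
equivariant. We take its image as $P$.
\end{proof}

We now apply Proposition~\ref{P:module} to
\[
A:=A_0\oplus A_1\oplus A_2\oplus\R\oplus(S\oplus S),
\]
where $\fn$ acts trivially on $\R$, and on $S\oplus S$ by
$\xi(s,s')=(0,\lambda(\xi)s)$. We obtain $C$, $V$, $q_j$ and
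$p=(p_0,p_1,p_2,p_3,p_S,p_S')$. All the components except $p_S'$ are module
maps, $S$ being a trivial module, while
\begin{equation}\label{E:pS}
p_S'(\xi x)=\lambda(\xi)\,p_S(x)\qquad(\xi\in\fn,\ x\in C).
\end{equation}
After that we apply Lemma~\ref{L:poly} to $Q=C/\fl C$, obtaining $m$, $P$ and
$\pi$. We fix a linear map $\iota:C\to P$ such that $\pi\circ\iota$ is the
projection $C\to C/\fl C$.

\subsection{The quotient group $G_0$}

Let $\cC$ be the space of $C$-valued polynomials $n(w)$ of degree $\le J$ in
one real variable $w$. As a module, $\cC\simeq C^{J+1}$. We write $n^{(j)}$
for the $j$th derivative, and $\hat n:=n^{(J)}\in C$. The group $N\times\R$
acts on $\cC$ by $((g,b)n)(w)=g\,n(w-b)$. Put
\[
G_0:=\{(n,g,b)\in\cC\rtimes(N\times\R):\ b=p_3(\hat n)\}.
\]
This is the kernel of a homomorphism to $\R$, and it is a simply connected
nilpotent Lie group. We omit $b$ from the notation. The bracket of its Lie
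algebra $\fg_0=\cC\times\fn$ is
\begin{equation}\label{E:br}
[(n,\xi),(n',\xi')]=\bigl(\xi n'-\xi'n-p_3(\hat n)\,\partial_wn'
+p_3(\hat n')\,\partial_wn,\ [\xi,\xi']\bigr).
\end{equation}
The $J$th derivative of the first component is $\xi\hat n'-\xi'\hat n$.

Let $Z:=A_1\times A_2\times\R\times S$ and $Y:=B\times Z\times V$, with
coordinates $(\sigma,r_1,r_2,w,s,v)$. We let $(n,g)\in G_0$ act on $Y$ by
\begin{equation}\label{E:act}
\begin{gathered}
\sigma\mapsto g\cdot\sigma+p_0(\hat n),\qquad
r_i\mapsto gr_i+p_i(\hat n),\qquad s\mapsto s+p_S(\hat n),\\
w\mapsto w':=w+p_3(\hat n),\qquad
v\mapsto gv+\sum_{j<J}q_j\bigl(n^{(j)}(w')\bigr).
\end{gathered}
\end{equation}
This is the restriction of an action of $\cC\rtimes(N\times\R)$, in which
$w'=w+b$.

The action is transitive. Indeed, it is transitive on $B\times Z$ because $p$
is surjective, and the elements $(n,1)$ with $\hat n=0$ are transitive on
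each fibre because $\sum q_j(C)=V$. It is also effective. If $(n,g)$ acts
trivially, then $g=1$ since $V$ is faithful, and
$\sum_{j<J}q_j(n^{(j)})=0$. So $q_0$ kills the leading coefficient of $n$,
and $n=0$.

\subsection{The group $G$ and the space $X$}

Let $\Pi$ be the space of polynomial maps $Z\to F$ of degree $\le m+J+2$,
regarded also as maps on $Y$. Since $G_0$ acts on $Z$ by unipotent affine
maps, $\Pi\rtimes G_0$ is a simply connected nilpotent Lie group. It acts
effectively on
\[
X:=Y\times F\qquad\text{by}\qquad
(f,\gamma)(\eta,z)=\bigl(\gamma\eta,\ z+f(\gamma\eta)\bigr).
\]
Define a $G_0$-stable subspace of $\Pi$ by
\[
E:=F\otimes\R[w]_{\le J}\otimes\bigl(\R[A_2]_{<m}\oplus\Ker\pi\bigr),
\]
where the subscripts bound the degree. Its elements depend only on $(w,r_2)$,
and it contains the constants. Define a linear map $\theta:\fg_0\to\Pi$ by
\begin{equation}\label{E:theta}
\theta(n,\xi):=\lambda(\xi)\,a+\partial_{p_S'(\hat n)}a+\tau(\xi)\,e+\iota(n)\,e.
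\end{equation}
Here $a$ and its directional derivative are functions of $s$, $\tau(\xi)$ is
a function of $r_1$, and $\iota(n)$ is the function
$(w,r_2)\mapsto\iota(n(w))(r_2)$.

\begin{lem}
The space $\fg:=\{(f,x)\in\Pi\rtimes\fg_0:\ f-\theta(x)\in E\}$ is a Lie
subalgebra.
\end{lem}

\begin{proof}
Let $x=(n,\xi)$ and $x'=(n',\xi')$. We must show that
$x\,\theta(x')-x'\theta(x)\equiv\theta([x,x'])$ modulo $E$. Recall that $x$
acts on $\Pi$ as minus the derivative along its vector field on $Z$.

The second derivatives of $a$ are constant. So the first two terms of
\eqref{E:theta} contribute
\[
\lambda(\xi)\,\partial_{p_S(\hat n')}a-\lambda(\xi')\,\partial_{p_S(\hat n)}a
\]
to the left-hand side, modulo constants. By \eqref{E:pS} this equals
$\partial_{p_S'(\xi\hat n'-\xi'\hat n)}a$, as required. For the third term,
$x\,\tau(\xi')-\xi\,\tau(\xi')$ is constant, and Lemma~\ref{L:tau} applies.
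For the last term, differentiation along $p_2(\hat n)$ lowers the degree in
$r_2$, and $\iota$ is equivariant modulo $\Ker\pi$. Hence
\[
x\bigl(\iota(n')e\bigr)\equiv
\iota\bigl(\xi n'-p_3(\hat n)\partial_wn'\bigr)e \pmod E,
\]
in agreement with \eqref{E:br}.
\end{proof}

Let $G\subset\Pi\rtimes G_0$ be the connected subgroup with Lie algebra
$\fg$. It is closed, simply connected and nilpotent, and it acts effectively
on $X$. It maps onto $G_0$ and contains the translations of $F$, so it is
transitive. The stabilizer $H$ of a point is connected, because $X$ is a
Euclidean space. Thus $X=G/H$ is a nilpotent homogeneous space.

We write the elements of $\fg$ as $(f,n,\xi)$ and put $\pr(f,n,\xi):=\xi$.
For $u\in F$, the formula
\begin{equation}\label{E:phi}
\widetilde\varphi_u(\xi):=\bigl(\lambda(\xi)(a-u)+\tau(\xi)e,\ 0,\ \xi\bigr)
\end{equation}
defines a homomorphism $\fn\to\fg$, by Lemma~\ref{L:tau}. We set
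$\varphi_u:=\widetilde\varphi_u|_\fl$.

\section{Proof of Theorem \ref{T:para}}\label{S:proof}

We first show that the actions $\varphi_u$ are proper. We then use fixed
points to exclude all other deformations.

\subsection{Proper actions}

\begin{lem}\label{L:proper}
If $u\in\Sigma$, then $\varphi_u\in R(\Gamma,G;X)$.
\end{lem}

\begin{proof}
Under $\varphi_u$, an element $l\in L$ fixes the coordinate $s$, acts on
$\sigma$ by \eqref{E:B}, and sends $z$ to $z+\lambda(l)(a(s)-u)$. Let
$K\subset X$ be compact, and consider the elements $l$ which move some point
of $K$ into $K$. Since $u\notin a(S)$, the function $|a(s)-u|$ has a positive
minimum on $K$. So $\lambda(l)$ is bounded. Then the matrix
$l=(l\cdot\sigma)(0)\,\sigma(\lambda(l))^{-1}$ is bounded as well. Thus $L$
acts properly, and \eqref{E:R} applies.
\end{proof}

\subsection{Fixed points of deformed actions}

\begin{prop}\label{P:key}
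Let $\varphi\in R(\Gamma,G;X)$, and write
$\varphi(y)=(f_y,c(y),\psi(y))$ for $y\in\fl$. Suppose that $\psi$ is
injective and that $\lambda\circ\psi\ne0$. Then:

\noindent{\upshape1)}\enspace $\psi\in\Aut(\fl)$.

\noindent{\upshape2)}\enspace $p_3(\widehat{c(y)})=0$ and $c(y)\in\fl\cC$ for
all $y\in\fl$.

\noindent{\upshape3)}\enspace If $\psi=\id$ and $c=0$, then
$\varphi=\varphi_u$ for some $u\in\Sigma$.
\end{prop}

\begin{proof}
Let $\Lambda:=\{y\in\fl:\lambda(\psi(y))=1\}$. This affine hyperplane spans
$\fl$. The ideal $\Ker(\lambda\circ\psi)$ is non-zero, so it contains a
central element $y_0\ne0$ of $\fl$. Fix $y\in\Lambda$ and put
\[
(n,\xi):=(c(y),\psi(y)),\qquad(n',\zeta):=(c(y_0),\psi(y_0)).
\]
These two elements of $\fg_0$ commute, and the pair $(\xi,\zeta)$ is
admissible.

\smallskip\noindent
\textbf{Step 1 (zeros on $Y$).} By \eqref{E:br} we have
$\zeta\hat n=\xi\hat n'$. Since $p$ is absorbing, $p(\hat n)\in\xi A$. In
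particular,
\[
p_i(\hat n)\in\xi A_i\quad(i=0,1,2),\qquad p_3(\hat n)=0,\qquad p_S(\hat n)=0.
\]
As $\Lambda$ spans $\fl$, the first assertion of 2) follows. In particular
$p_3(\hat n')=0$, and \eqref{E:br} now gives $\zeta n=\xi n'$ as polynomials
in $w$. Since the $q_j$ are absorbing, $q_j(n^{(j)}(w))\in\xi V$ for all $j$
and $w$.

Together with \eqref{E:fix} and \eqref{E:act}, this shows that the zero set
of the vector field of $(n,\xi)$ on $Y$ projects onto
\[
Z_1\times Z_2\times\R\times S\subset Z,
\]
where $Z_i:=\{r\in A_i:\xi r+p_i(\hat n)=0\}$ is a non-empty translate of
$\Ker(\xi|_{A_i})$.

\smallskip\noindent
\textbf{Step 2 (no zeros on $X$).} The group $L$ acts freely, so the vector
field of $\varphi(y)$ has no zero on $X$. Its component along $F$ is $f_y$.
Hence $f_y$ vanishes nowhere on $Z_1\times Z_2\times\R\times S$.

Put $s_0=p_S'(\hat n)$, and let $a_2$ be the homogeneous part of $a$ of
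degree two. Then $a(s)+\partial_{s_0}a(s)=a(s+s_0)-a_2(s_0)$. By
\eqref{E:theta} we can therefore write
\[
f_y=a(s+s_0)+\tau(\xi)(r_1)\,e+h_y(w,r_2),\qquad h_y\in\iota(n)e+E.
\]
Since $a(S)=F\setminus\Sigma$, we conclude that
\begin{equation}\label{E:inS}
-\tau(\xi)(r_1)\,e-h_y(w,r_2)\in\Sigma\qquad
(r_1\in Z_1,\ r_2\in Z_2,\ w\in\R).
\end{equation}
The left-hand side is a bounded polynomial map on an affine space, so it is
constant.

\smallskip\noindent
\textbf{Step 3.} It follows that $\tau(\xi)$ vanishes on $\Ker(\xi|_{A_1})$.
By Lemma~\ref{L:tau}, $\xi\in\fl$. Thus $\psi(\fl)\subset\fl$, which proves
1). Now $\xi$ acts trivially on $A_2$. So $Z_2=A_2$, and $h_y$ is constant.
Taking the part of degree $m$ in $r_2$, we see that $\iota(n(w))\in\Ker\pi$
for every $w$. This means $n(w)\in\fl C$, and 2) is proved.

Finally, suppose $\psi=\id$ and $c=0$. Then $h_y=f_y-a$, and by \eqref{E:inS}
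the map $y\mapsto a-f_y$ is an affine map from $\Lambda$ to the bounded set
$\Sigma$. It is therefore a constant $u\in\Sigma$. So $\varphi=\varphi_u$ on
$\Lambda$, and hence on $\fl$.
\end{proof}

\subsection{Completion of the proof}

1)\enspace The hypotheses on $\psi=\pr\circ\varphi$ in
Proposition~\ref{P:key} are open conditions. By that proposition they define
$R'$ inside $R(\Gamma,G;X)$. So $R'$ is open. It contains every
$\Ad(g)\circ\varphi_u\circ\alpha$, by Lemma~\ref{L:proper} and because $\fl$
is an ideal of $\fn$.

Conversely, let $\varphi\in R'$, and let $c$ be the $\cC$-component of
$\varphi\circ\psi^{-1}$. By Proposition~\ref{P:key}~2) and \eqref{E:br}, $c$
is a cocycle with values in $\fl\cC$. By Proposition~\ref{P:module}~2),
$c(y)=yn_0$ for some $n_0\in\cC$. We choose $n_0$ by means of a fixed linear
right inverse of the coboundary map. The element $\gamma=(-n_0,1)$ of $G_0$
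satisfies $\Ad(\gamma)(0,y)=(c(y),y)$. Lift it to
$g:=\exp(\theta(\log\gamma),\log\gamma)\in G$. Then
Proposition~\ref{P:key}~3) gives
\begin{equation}\label{E:normal}
\Ad(g)^{-1}\circ\varphi\circ\psi^{-1}=\varphi_u\qquad
\text{for some }u\in\Sigma.
\end{equation}

2)\enspace By \eqref{E:phi}, we have
$\Ad(\widetilde\varphi_u(x))\circ\varphi_u=\varphi_u\circ\Ad(x)|_\fl$ for
$x\in N$. The automorphisms $\Ad(x)|_\fl$ form exactly the group $D$. This
proves the `if' part.

For the converse, it suffices to consider an equality
$\Ad(g)\circ\varphi_u=\varphi_{u'}\circ\alpha$. Let $x\in N$ be the image of
$g$. Applying $\pr$, we get $\alpha=\Ad(x)|_\fl\in D$. The element
$g\,\widetilde\varphi_u(x)^{-1}$ has the form $(f,\gamma)$ with
$\gamma=(n,1)$, and it conjugates $\varphi_u$ to $\varphi_{u'}$. Comparing
$\cC$-components gives $\fl n=0$, so $\gamma$ commutes with $L$. By
\eqref{E:pS} we also get $p_S(\hat n)=0$, so $\gamma$ fixes the function
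$a-u$. Moreover $L$ fixes $f$, since it acts trivially on $Z$. Hence
$(f,\gamma)$ commutes with $\varphi_u(L)$, and $u=u'$.

\smallskip
3)\enspace In \eqref{E:normal}, both $\psi$ and $g$ depend continuously on
$\varphi$. Therefore so do $\varphi_u$ and $u$. \qed

\section{Deformation space and local rigidity}

We now pass to the quotient by $G$, and settle Baklouti's conjecture.

\subsection{Description of the deformation space}

\begin{thm}\label{T:space}
Let $\Gamma$, $D$ and $\Sigma$ be as in Section~\ref{SS:setting}, and let
$X=G/H$ be as in Theorem~\ref{T:para}. Then
$(u,\alpha)\mapsto[\varphi_u\circ\alpha]$ induces a homeomorphism of
\[
\Sigma\times\bigl(D\backslash\Aut(\fl)\bigr)
\]
onto an open subset of $\cT(\Gamma,G;X)$. If $\fl$ is characteristically
nilpotent and $\fd=\Der(\fl)$, then $u\mapsto[\varphi_u]$ is a homeomorphism
of $\Sigma$ onto an open and closed subset of $\cT(\Gamma,G;X)$.
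\end{thm}

\begin{proof}
By Theorem~\ref{T:para}, the first map is a continuous bijection onto the
open subset $R'/G$. Its inverse is induced by the continuous $G$-invariant
map $\varphi\mapsto(u,D\cdot(\pr\circ\varphi))$.

If $\fd=\Der(\fl)$, then $D$ is the identity component of the real algebraic
group $\Aut(\fl)$, so $D\backslash\Aut(\fl)$ is finite and discrete. The
unipotent group $D$ is closed in $\End(\fl)$, and hence so is $\Aut(\fl)$.
Thus $R'$ is also closed in $R(\Gamma,G;X)$, and the second assertion
follows.
\end{proof}

\subsection{Criterion for local rigidity}

\begin{thm}\label{T:rigid}
The following conditions on a non-trivial finitely generated torsion-free
nilpotent group $\Gamma$ are equivalent:
\begin{itemize}
\item[\upshape(i)] $\fl$ is characteristically nilpotent.
\item[\upshape(ii)] $R(\Gamma,G;X)$ has a locally rigid point for some
nilpotent homogeneous space $X=G/H$.
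\item[\upshape(iii)] Every non-empty semialgebraic set is homeomorphic to an
open and closed subset of $\cT(\Gamma,G;X)$, for some nilpotent homogeneous
space $X$ on which $G$ acts effectively.
\end{itemize}
\end{thm}

\begin{proof}
Condition (i) forces $\dim\fl\ge2$, so it implies (iii) by
Theorem~\ref{T:space}. Taking a single point in (iii) gives (ii).

The implication (ii) $\Rightarrow$ (i) is due to Baklouti and K\'edim
\cite{BK13}; we include the short argument. Let $\varphi$ be locally rigid
and $\delta\in\Der(\fl)$. For small $t\ne0$, \eqref{E:R} gives
$\varphi\circ e^{t\delta}=\Ad(g)\circ\varphi$ for some $g\in G$. Since
$\Ad(g)$ is unipotent and $\varphi$ is injective, $e^{t\delta}$ is unipotent.
Hence $\delta$ is nilpotent.
\end{proof}

\begin{exa}
Dixmier and Lister \cite{DL} found a characteristically nilpotent Lie algebra
of dimension eight with integral structure constants. By Malcev's criterion,
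the corresponding simply connected group has a lattice $\Gamma$. By
Theorem~\ref{T:rigid}, this $\Gamma$ gives a counterexample to Baklouti's
conjecture.
\end{exa}

\subsection{Failure of (R)}

Finally we show that a locally rigid action is never stable. The argument
adapts the classical proof that a nilpotent Lie algebra has an outer
derivation (see \cite{J}).

\begin{prop}\label{P:R}
For any nilpotent homogeneous space $X=G/H$, condition {\upshape(R)} fails at
every $\varphi\in R(\Gamma,G;X)$. Equivalently, $\RX$ and {\upshape(S)} never
hold together.
\end{prop}

\begin{proof}
Take a homomorphism $\chi:\fl\to\R$ and $y_1\in\fl$ with $\chi(y_1)=1$. Let
$\mathfrak z$ be the centralizer of $\varphi(\Ker\chi)$ in $\fg$. It is
non-zero, and the nilpotent operator $\ad\varphi(y_1)$ preserves it. So there
exists $v\in\mathfrak z\setminus[\mathfrak z,\varphi(y_1)]$. For every
$t\in\R$, the map $y\mapsto\varphi(y)+t\chi(y)v$ is a homomorphism. If (R)
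held, this line would be tangent to the orbit $G\cdot\varphi$ at $t=0$. There
would then be $x\in\fg$ with $[x,\varphi(y)]=\chi(y)v$ for all $y$. This
gives $x\in\mathfrak z$ and $v=[x,\varphi(y_1)]$, a contradiction.
\end{proof}

\begin{rem}
In our examples $\dim X$ is much larger than $\rank\Gamma$, and $G$ acts by
polynomial maps. We do not know whether local rigidity can occur when $G$
acts by affine maps, or when $\dim X=\rank\Gamma+1$.
\end{rem}

\end{document}
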